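\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\pip}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dOmp}{d_{\Om_\pip}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Distance weights that preserve uniformity]{A characterization of the distance weights that preserve uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gibara and Shanmugalingam proved that a uniform domain stays uniform when its length element is multiplied by a decreasing, doubling, integrable function of the distance to the boundary that equals one near the boundary. In this note we drop all of these hypotheses and give necessary and sufficient conditions for a weight to preserve uniformity. We do so both for metric spaces and for open subsets of $\R^n$, and the two answers differ. We also show that every decreasing weight that is integrable at the origin turns a $C_U$-uniform domain into a $(2C_U+1)$-uniform domain.
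\end{abstract}

\maketitle

\section{Introduction}

Many questions about an unbounded space become easier once the space has been deformed into a bounded one, the model being the passage from the plane to the Riemann sphere. Versions of this passage for metric spaces, known as sphericalizations, were developed in~\cite{BaBu, BK, BHX}. To be useful in potential theory or in the study of Gromov hyperbolicity, such a deformation should respect the class of uniform domains of~\cite{BHK, MS}, and it was shown in~\cite{BHX} that sphericalization does.

Sphericalization is governed by the distance to a base point, and it distorts the boundary. Gibara and Shanmugalingam~\cite{GS} proposed using instead the distance $d_\Om$ to the boundary of a uniform domain $(\Om,d)$. Given $\pip:(0,\infty)\to(0,\infty)$, they set
\[
\ell_\pip(\gamma):=\int_\gamma\pip\circ d_\Om\,ds,\qquad d_\pip(x,y):=\inf_\gamma\ell_\pip(\gamma),
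\]
where $\gamma$ runs through the rectifiable curves from $x$ to $y$ in $\Om$. They assumed that $\pip$ is continuous, decreasing and integrable, that $\pip=1$ on $(0,1]$, and that $\pip(t)\le C_\pip\pip(2t)$. Their main theorem says that if $\Om$ is unbounded, locally compact and $C_U$-uniform, then $(\Om\cup\{\infty\},d_\pip)$ is a uniform domain with boundary $\partial\Om$, with a constant depending on $C_U$ and $C_\pip$. This was applied to Dirichlet problems by Gibara, Korte and Shanmugalingam~\cite{GKS}, under further restrictions on $\pip$.

For densities that depend on the distance to a base point, Korte, Rogovin, Shanmugalingam and Takala~\cite{KRST} later found sufficient conditions for the preservation of uniformity that are sharp among bounded, integrable, quasidecreasing densities; see~\cite{KRST2} for applications. One of their conditions is a doubling condition. The aim of this note is to settle the corresponding problem for the deformation of~\cite{GS}, with no monotonicity, doubling or continuity assumed beforehand.

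By a \emph{weight} we mean a Borel function $\pip:(0,\infty)\to(0,\infty)$ such that $\pip$ and $1/\pip$ are bounded on compact subsets of $(0,\infty)$ and
\[
\Phi(t):=\int_0^t\pip(s)\,ds<\infty\qquad\text{for all }t>0.
\]
The first requirement makes $d_\pip$ a metric that is locally bi-Lipschitz equivalent to $d$. Without the second, $\partial\Om$ would be at infinite distance. We allow $\Phi(\infty)=\infty$. The function $u:=\Phi\circ d_\Om$ is $1$-Lipschitz with respect to $d_\pip$, so it extends to the completion $\overline{\Om}^\pip$ of $(\Om,d_\pip)$, and we put
\[
\Om_\pip:=\{z\in\overline{\Om}^\pip\,:\,u(z)>0\}.
\]
For the weights of~\cite{GS} this is the space considered there. For $\lambda\ge1$ we write
\[
\pip_\lambda(s):=\sup_{[s,\lambda s]}\pip,\qquad m(t):=\inf_{(0,t]}\pip,
\]
and we consider the following conditions.
\begin{itemize}
\item[(A)] There is $A\ge1$ such that $\int_0^t\pip_2(s)\,ds\le A\,\Phi(t)$ for all $t>0$.
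\item[(A$'$)] There is $A'\ge1$ such that $\Phi(2t)\le A'\,\Phi(t)$ for all $t>0$.
\item[(B$_\lambda$)] There is $B_\lambda\ge1$ such that for each $t>0$ some $s\ge t$ satisfies
\[
\Phi(s)\le B_\lambda\,\Phi(t)\quad\text{and}\quad\pip_\lambda(s)\le B_\lambda\,m(t).
\]
\end{itemize}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $\pip$ be a weight. Then $\Om_\pip$ is a uniform domain for every uniform domain $\Om$ if and only if $\pip$ satisfies {\rm(A)} and satisfies {\rm(B$_\lambda$)} for every $\lambda\ge1$.

The uniformity constant of $\Om_\pip$ then depends only on the uniformity constant $C_U$ of $\Om$, on $A$, and on $B_\lambda$ for $\lambda=14C_U^3$. The conditions are necessary even if $\Om$ ranges only over unbounded, locally compact subsets of $\R^2$.
\end{theorem}

For open subsets of a Euclidean space the answer is different, and it does not depend on the dimension.

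\begin{theorem}\label{thm:euclid}
Let $\pip$ be a weight and $n\ge2$. Then $\Om_\pip$ is a uniform domain for every uniform domain $\Om$ that is an open subset of $\R^n$ if and only if $\pip$ satisfies {\rm(A$'$)} and {\rm(B$_1$)}. The uniformity constant of $\Om_\pip$ then depends only on $C_U$, $A'$, $B_1$ and $n$.
\end{theorem}

The other conclusions of~\cite{GS} persist under the conditions of either theorem; see Lemma~\ref{lem:boundary} and Remark~\ref{rem:isometry}. Thus $\partial\Om_\pip=\partial\Om$. If $\Om$ is unbounded and $\Phi(\infty)<\infty$, then $\Om_\pip=\Om\cup\{\infty\}$ and this space is bounded; otherwise $\Om_\pip=\Om$ as sets.

For decreasing weights no further condition is needed, and the uniformity constant does not depend on the weight.

\begin{theorem}\label{thm:monotone}
If $\pip$ is a non-increasing weight and $\Om$ is $C_U$-uniform, then $\Om_\pip$ is $(2C_U+1)$-uniform.
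\end{theorem}

The linear growth in $C_U$ is optimal (Remark~\ref{rem:sharp}); we do not claim that the factor $2$ is. With the normalization of~\cite{GS}, the two characterizations take a simple form.

\begin{corollary}\label{cor:normalized}
Let $\pip$ be a weight with $\pip=1$ on $(0,1]$ and $\Phi(\infty)<\infty$. Then $\Om_\pip$ is uniform for every open uniform domain $\Om\subset\R^n$, $n\ge2$. It is uniform for every uniform domain $\Om$ if and only if
\begin{equation}\label{eq:series}
\sum_{j=0}^\infty2^j\sup_{[2^j,2^{j+1}]}\pip<\infty.
\end{equation}
\end{corollary}

We close the introduction with three examples. The weight $\min\{1,e^{1-t}\}$ is not doubling, but Theorem~\ref{thm:monotone} applies to it. Next, let $\pip=1$ on the intervals $[2^j,2^j+2^{-j}]$, $j\ge1$, and $\pip(t)=\min\{1,t^{-2}\}$ elsewhere. By Corollary~\ref{cor:normalized}, this weight preserves the uniformity of all open Euclidean domains, but not of all metric spaces. Finally, fix $\mu\ge1$, let $\pip=1/j$ on $[(4\mu)^j,\mu(4\mu)^j]$, $j\ge1$, and let $\pip=1$ elsewhere. Then $\Phi(t)$ is comparable to $t$ and (A) holds, while (B$_\lambda$) holds exactly when $\lambda\le\mu$. Hence no single value of $\lambda$ suffices in Theorem~\ref{thm:main}.

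\section{Preliminaries}

Let $(\Om,d)$ be a non-complete metric space with completion $\overline\Om$. We write $\partial\Om:=\overline\Om\setminus\Om$ and $d_\Om(x):=\dist(x,\partial\Om)$. We call $\Om$ a \emph{$C_U$-uniform domain}, where $C_U\ge1$, if $d_\Om>0$ on $\Om$ and any two distinct points $x,y\in\Om$ are joined by a \emph{$C_U$-uniform curve}, that is, a curve $\gamma$ in $\Om$ with
\[
\ell_d(\gamma)\le C_U\,d(x,y),\qquad\min\{\ell_d(\gamma[x,z]),\ell_d(\gamma[z,y])\}\le C_U\,d_\Om(z)\quad\text{for }z\in\gamma.
\]
Here a point of a curve is understood to come with its parameter value. As $d_\Om$ is $1$-Lipschitz, the second inequality gives
\begin{equation}\label{eq:stay-high}
d_\Om(z)\ge\frac{\min\{d_\Om(x),d_\Om(y)\}}{1+C_U}\qquad\text{for }z\in\gamma.
\end{equation}

Unlike~\cite{GS}, we do not make local compactness part of the definition. We never need it, and it can be lost at the point $\infty$ even for the weights of~\cite{GS}: when $\Om$ is the upper half-plane, each neighborhood of $\infty$ contains a horizontal line, and hence an infinite $d_\pip$-separated set.

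Let $\Om$ be $C_U$-uniform and $\pip$ a weight. If $r=d_\Om(x_0)$ and $x,y\in B(x_0,r/(8C_U))$, then a uniform curve from $x$ to $y$ lies in $\{r/2\le d_\Om\le2r\}$. So does the initial piece of length $d(x,y)$ of any curve from $x$ to $y$. Thus $d$ and $d_\pip$ are locally bi-Lipschitz equivalent on $\Om$. The length of a curve $\gamma$ in the metric $d_\pip$ is at most $\ell_\pip(\gamma)$. If $\gamma$ is parametrized by arc length, then $g=d_\Om\circ\gamma$ is $1$-Lipschitz and $\Phi(g(b))-\Phi(g(a))=\int_a^b\pip(g)g'$. Therefore
\begin{equation}\label{eq:u-lip}
|u(x)-u(y)|\le d_\pip(x,y),
\end{equation}
as claimed in the introduction. Since $\partial\Om_\pip=\{u=0\}$, the $d_\pip$-distance $\dOmp$ to $\partial\Om_\pip$ satisfies $\dOmp\ge u$.

Condition (A) implies (A$'$) with $A'=2A$, because $\pip_2(s)\ge\pip(2s)$. It also gives
\begin{equation}\label{eq:pointwise}
t\,\pip(t)\le2\int_{t/2}^t\pip_2\le2A\,\Phi(t),\qquad\text{and so}\qquad s\,\pip_\lambda(s)\le2A\,\Phi(\lambda s).
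\end{equation}
Each condition (B$_\lambda$) implies that $m(t)>0$ for all $t>0$.

When $\Om$ is an open subset of $\R^n$, we extend $d_\Om$ by zero to $\R^n$ and write $\Sigma_s:=\{d_\Om=s\}$ for $s>0$. Estimates of the following type are classical, see~\cite{Brown, OP}; we include a proof.

\begin{lemma}\label{lem:level-sets}
If $\Om\subsetneq\R^n$ is open and $B$ is a ball of radius at most $Ms$, then $\Ha^{n-1}(\Sigma_s\cap B)\le C(n,M)\,s^{n-1}$.
\end{lemma}

\begin{proof}
For $x\in\Sigma_s$ choose $e(x)\in\partial\Om$ with $|x-e(x)|=s$. Split $\Sigma_s\cap B$ into at most $C(n,M)$ sets $E$ such that $E$ and $e(E)$ have diameter at most $s/8$. Fix $x_0\in E$ and put $\nu=(x_0-e(x_0))/s$. For $x,x'\in E$,
\[
0\le|x'-e(x)|^2-|x-e(x)|^2=2(x'-x)\cdot\Bigl(\frac{x+x'}2-e(x)\Bigr),
\]
and the last vector is within $s/4$ of $s\nu$. Hence $(x'-x)\cdot\nu\ge-|x'-x|/4$, and by symmetry $|(x'-x)\cdot\nu|\le|x'-x|/4$. So the orthogonal projection of $E$ into $\nu^\perp$ has a $2$-Lipschitz inverse, and $\Ha^{n-1}(E)\le C(n)s^{n-1}$.
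\end{proof}

\medskip
\noindent{\bf Standing assumptions:} \emph{Until the end of Section~\ref{sec:suff}, $\Om$ is a $C_U$-uniform domain, $\pip$ is a weight, and we are in one of two settings.}
\begin{itemize}
\item[(I)] \emph{Conditions {\rm(A)} and {\rm(B$_\lambda$)} hold with $\lambda:=14C_U^3$. We put $\psi:=\pip_2$.}
\item[(II)] \emph{The set $\Om$ is open in $\R^n$, $n\ge2$, and {\rm(A$'$)} and {\rm(B$_\lambda$)} hold with $\lambda:=1$. We put $\psi:=\pip$.}
\end{itemize}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $C_U$, on the constants in these conditions and, in setting (II), on $n$. In both settings $\Phi(2t)\lesssim\Phi(t)$ and $\int_0^t\psi\lesssim\Phi(t)$.

\begin{lemma}\label{lem:local}
Let $x\in\Om$ and $r=d_\Om(x)$, and suppose that $y$ is joined to $x$ by a curve of $d$-length at most $r/8$. Then $x$ and $y$ are joined by a curve $\beta$ in $\{r/2\le d_\Om\le2r\}$ with $\ell_\pip(\beta)\lesssim\int_{r/2}^{2r}\psi$.
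\end{lemma}

\begin{proof}
In setting (I) we let $\beta$ be the given curve, for which
\[
\ell_\pip(\beta)\le\frac r8\sup_{[7r/8,9r/8]}\pip\le\int_{3r/4}^{7r/8}\pip_2.
\]

In setting (II), for $p\in\{x,y\}$ let $\nu_p$ be the unit vector pointing from $p$ to a nearest boundary point, and let $p'=p+\frac r8\nu_p$. For $|v|<r/24$, let $\beta_v$ be the polygonal path with vertices $x$, $x'+v$, $y'+v$, $y$. It lies in $B(x,r/2)$.

The segment from $p$ to $p'+v$ has length at most $r/6$, and its direction $\theta$ satisfies $\theta\cdot\nu_p\ge1/2$. Let $g(\tau)=d_\Om(p+\tau\theta)$ for $0\le\tau\le r/6$. The function
\[
g(\tau)^2-\tau^2=\inf_{\zeta\in\partial\Om}\bigl(|p-\zeta|^2+2\tau\,\theta\cdot(p-\zeta)\bigr)
\]
is concave and is at most $g(0)^2-\tau g(0)$, with equality at $\tau=0$. So its derivative is at most $-g(0)\le-7r/8$. Hence $2gg'\le r/3-7r/8\le-r/2$, and $g'\le-1/8$ almost everywhere. By a change of variables, the first and the last segment of $\beta_v$ each contribute at most $8\int_{r/2}^{2r}\pip$ to $\ell_\pip(\beta_v)$.

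By Fubini's theorem, the mean over $v$ of the contribution of the middle segment is at most a constant multiple of
\[
r^{1-n}\int_{B(x,r/2)}\pip(d_\Om(z))\,dz=r^{1-n}\int_{r/2}^{3r/2}\pip(s)\,\Ha^{n-1}(\Sigma_s\cap B(x,r/2))\,ds\lesssim\int_{r/2}^{2r}\pip.
\]
Here we used the coarea formula, the fact that $|\nabla d_\Om|=1$ almost everywhere in $\Om$, and Lemma~\ref{lem:level-sets}. Thus $\beta=\beta_v$ works for some $v$.
\end{proof}

\begin{lemma}\label{lem:standard}
Any two distinct points $x,y\in\Om$ are joined by a curve $\Gamma=\Gamma_{x,y}$ in $\Om$ such that
\begin{equation}\label{eq:std-length}
\ell_\pip(\Gamma)\lesssim\int_a^b\psi\lesssim\Phi\bigl(d_\Om(x)+d(x,y)\bigr),
\end{equation}
where $a=\min\{d_\Om(x),d_\Om(y)\}/(4C_U)$ and $b=2C_U(d_\Om(x)+d(x,y))$, and
\begin{equation}\label{eq:std-cone}
\min\{\ell_\pip(\Gamma[x,z]),\ell_\pip(\Gamma[z,y])\}\lesssim u(z)\qquad\text{for }z\in\Gamma.
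\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,L]\to\Om$ be a $C_U$-uniform curve from $x$ to $y$, parametrized by arc length. Set $s_0=0$ and, inductively,
\[
r_i=d_\Om(\gamma(s_i)),\qquad s_{i+1}=\min\{s_i+r_i/8,\,L/2\}.
\]
By~\eqref{eq:stay-high} and the bound on $L$, we have $[r_i/2,2r_i]\subset[a,b]$. In particular there is a first $N$ with $s_N=L/2$. For $i<N$, replace $\gamma|_{[s_i,s_{i+1}]}$ with the curve $\beta_i$ given by Lemma~\ref{lem:local}.

If $t\in[r_i/2,2r_i]$, then $s_i\le C_Ur_i\le2C_Ut$, and $s_{i+1}-s_i\ge t/16$ unless $i=N-1$. So no $t$ lies in more than $32C_U+1$ of these intervals, and $\sum_i\ell_\pip(\beta_i)\lesssim\int_a^b\psi$. Moreover, $r_j\le r_i+s_i\le2C_Ur_i$ for $j\le i$. Hence, for $z\in\beta_i$,
\[
\sum_{j\le i}\ell_\pip(\beta_j)\lesssim\int_0^{4C_Ur_i}\psi\lesssim\Phi(r_i/2)\le u(z).
\]
We treat the other half of $\gamma$ in the same way, starting from $y$.
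\end{proof}

\begin{lemma}\label{lem:boundary}
The identity map of $\Om$ extends to a homeomorphism of $\overline\Om$ onto $\{u<\Phi(\infty)\}\subset\overline\Om^\pip$ that takes $\partial\Om$ onto $\partial\Om_\pip$. The rest of $\overline\Om^\pip$ is a single point $\infty$ if $\Om$ is unbounded and $\Phi(\infty)<\infty$, and is empty otherwise. If $\Phi(\infty)<\infty$, then $\Om_\pip$ is bounded.
\end{lemma}

\begin{proof}
Fix $T>0$ and let $x,y\in\Om^T:=\{z\in\Om:d_\Om(z)\le T\}$. Looking at the initial piece of a curve from $x$ to $y$, we see that
\[
d_\pip(x,y)\ge m(2T)\min\{d(x,y),T\}.
\]
Conversely, let $0<\eps<T$ and $d(x,y)\le\eps/(2C_U)$. If $d_\Om(x)\le\eps$, then $d_\pip(x,y)\lesssim\Phi(\eps)$ by~\eqref{eq:std-length}. If not, a uniform curve gives $d_\pip(x,y)\le C_Ud(x,y)\sup_{[\eps/2,2T]}\pip$. So the identity map between $(\Om^T,d)$ and $(\Om^T,d_\pip)$ is uniformly continuous in both directions. It therefore extends to a homeomorphism between the open subsets $\{d_\Om<T\}$ and $\{u<\Phi(T)\}$ of the two completions, under which $u=\Phi\circ d_\Om$. Letting $T\to\infty$ proves the first claim.

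Any other point of $\overline\Om^\pip$ is the limit of a sequence along which $d_\Om\to\infty$, and this forces $\Phi(\infty)<\infty$. By considering midpoints of uniform curves, we see that $d_\Om$ is unbounded exactly when $\Om$ is. If $\Phi(\infty)<\infty$, then $\psi$ is integrable. In that case~\eqref{eq:std-length} shows that $d_\pip$ is bounded and that $d_\pip(x,y)\to0$ as $\min\{d_\Om(x),d_\Om(y)\}\to\infty$. Thus all sequences with $d_\Om\to\infty$ converge to one and the same point.
\end{proof}

\begin{remark}\label{rem:isometry}
Suppose that $\pip=1$ on $(0,1]$ and $d_\Om(x)+C_Ud(x,y)<1$. Every curve issuing from $x$ has $\pip\circ d_\Om=1$ on its initial piece of length $1-d_\Om(x)$. So $d_\pip(x,y)$ equals the inner distance from $x$ to $y$, and $d(x,y)\le d_\pip(x,y)\le C_Ud(x,y)$. As in~\cite{GS}, the identity map is then uniformly locally bi-Lipschitz near $\partial\Om$, and it is a local isometry there if $\Om$ is a length space.
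\end{remark}

\section{Uniformity of $\Om_\pip$}\label{sec:suff}

In this section we prove Theorem~\ref{thm:monotone} and the sufficiency of the conditions in Theorems~\ref{thm:main} and~\ref{thm:euclid}. The first lemma shows that an additive error in the length of a uniform curve is harmless.

\begin{lemma}\label{lem:criterion}
Suppose that there is $K_0\ge1$ such that any two distinct points $x,y\in\Om$ are joined by a curve $\gamma$ in $\Om$ with
\begin{gather}
\ell_\pip(\gamma)\le K_0\bigl(d_\pip(x,y)+u(x)+u(y)\bigr),\label{eq:weak-length}\\
\min\{\ell_\pip(\gamma[x,z]),\ell_\pip(\gamma[z,y])\}\le K_0\,u(z)\qquad\text{for }z\in\gamma.\label{eq:weak-cone}
\end{gather}
Then $\Om_\pip$ is $(2K_0+1)$-uniform.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:boundary}, $\Om_\pip$ is non-complete and $\Om_\pip\setminus\Om$ has at most one point. Recall that $\dOmp\ge u>0$ on $\Om_\pip$. Put $K=2K_0+\frac12$. We claim that distinct $x,y\in\Om$ are joined by a curve $\gamma$ with $\ell_\pip(\gamma)\le Kd_\pip(x,y)$ that satisfies~\eqref{eq:weak-cone} with $K$ in place of $K_0$.

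If $u(x)+u(y)\le(1+1/K)d_\pip(x,y)$, the given curve will do, since $K_0(2+1/K)\le K$. Otherwise choose $\gamma$ with $\ell_\pip(\gamma)$ so close to $d_\pip(x,y)$ that $\ell_\pip(\gamma)\le Kd_\pip(x,y)$ and $(1+1/K)\ell_\pip(\gamma)\le u(x)+u(y)$. For $z\in\gamma$, \eqref{eq:u-lip} then gives
\[
2u(z)\ge u(x)+u(y)-\ell_\pip(\gamma)\ge\ell_\pip(\gamma)/K,
\]
which proves the claim.

It remains to join $x\in\Om$ to $\infty$, when this point exists. Let $0<\eps<\Phi(\infty)-u(x)$. By joining the consecutive terms of a sequence that converges rapidly to $\infty$, we obtain a curve $\alpha$ of $d_\pip$-length at most $\eps$ from some $y\in\Om$ to $\infty$. On $\alpha$ we have $u>u(x)$. Let $\gamma$ join $x$ to $y$ as in the claim. As in~\eqref{eq:stay-high}, we have $u\ge u(x)/(K+1)$ on $\gamma$. The concatenation of $\gamma$ and $\alpha$ has $d_\pip$-length at most $Kd_\pip(x,\infty)+(K+1)\eps$, and each of its points $z$ cuts off a piece of $d_\pip$-length at most $Ku(z)+\eps$. For small $\eps$ it is therefore $(K+\frac12)$-uniform.
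\end{proof}

For a decreasing weight, the uniform curves of $\Om$ themselves satisfy the hypothesis of this lemma. The upper bound in the next proof is the computation used by Gehring and Martio~\cite{GM} for power weights.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Here $\pip_\lambda=\pip=m$ for every $\lambda$, so we are in setting (I) with $A=B_\lambda=1$. Let $\gamma:[0,L]\to\Om$ be a $C_U$-uniform curve from $x$ to $y$, parametrized by arc length, and let $\rho=d(x,y)/2$. For $\tau\le L/2$ we have $d_\Om(\gamma(\tau))\ge\tau/C_U$, and so
\[
\ell_\pip(\gamma|_{[0,\tau]})\le\int_0^\tau\pip(s/C_U)\,ds=C_U\Phi(\tau/C_U)\le C_U\,u(\gamma(\tau)).
\]
The same holds from the other end. This gives~\eqref{eq:weak-cone} with $K_0=C_U$, and also $\ell_\pip(\gamma)\le2C_U\Phi(\rho)$. Every curve from $x$ to $y$ has non-overlapping initial and final pieces of $d$-length $\rho$. Hence
\[
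d_\pip(x,y)\ge\int_0^\rho\bigl[\pip(d_\Om(x)+s)+\pip(d_\Om(y)+s)\bigr]\,ds\ge2\Phi(\rho)-u(x)-u(y).
\]
Thus~\eqref{eq:weak-length} holds with $K_0=C_U$ too, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Without monotonicity, a $d_\pip$-short curve may run for a long time close to the boundary, at a level where $\pip$ is very small. Condition (B$_\lambda$) provides a higher level at which $\pip$ is comparably small, and the next lemma moves the curve there. In setting (II) the new curve lies in a single level set of $d_\Om$.

\begin{lemma}\label{lem:lift}
Let $s>0$, and let $\sigma$ be a rectifiable curve in $\{z\in\Om:d_\Om(z)\le s/2\}$ whose end points satisfy $d(x,y)\ge16C_U^2s$. Then there is a curve $\eta$ in $\{s\le d_\Om\le\lambda s\}$, with end points $x'$ and $y'$, such that
\[
\ell_d(\eta)\lesssim\ell_d(\sigma)\qquad\text{and}\qquad d(x,x')+d(y,y')\lesssim s.
\]
\end{lemma}

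\begin{proof}
Let $L=\ell_d(\sigma)$. Choose points $x=x_0,\dots,x_N=y$ on $\sigma$ with $d(x_i,x_{i+1})\le s/4$ and $N\le5L/s$. One of $x,y$ is at distance at least $8C_U^2s$ from $x_i$. Following a uniform curve from $x_i$ towards that point for length $4C_U^2s$, we reach a point $w_i$ with
\[
d(x_i,w_i)\le4C_U^2s,\qquad d_\Om(w_i)\ge4C_Us.
\]
A uniform curve from $w_i$ to $w_{i+1}$ has length at most $9C_U^3s$, and so stays within distance $13C_U^3s$ of $x_i$. Together with~\eqref{eq:stay-high}, this shows that $2s\le d_\Om\le14C_U^3s$ on it. The concatenation $\eta_0$ of these curves has length at most $45C_U^3L$. In setting (I) we take $\eta=\eta_0$.

In setting (II) we span a strip between $\sigma$ and $\eta_0$ and intersect a translate of it with $\Sigma_s$. Subdividing $\eta_0$ and repeating the points $x_i$ as needed, we find $a_j\in\sigma$ and $c_j\in\eta_0$, $0\le j\le J$, such that $J\lesssim L/s$, $a_0=x$, $a_J=y$, and
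\[
|a_j-a_{j+1}|\le s/4,\qquad|c_j-c_{j+1}|\le s/4,\qquad|a_j-c_j|\lesssim s.
\]
Cut each of the $J$ unit squares of $Q=[0,J]\times[0,1]$ along a diagonal. Let $F:Q\to\R^n$ be affine on each triangle, with $F(j,0)=a_j$ and $F(j,1)=c_j$. For $|v|<s/4$, the continuous function $d_\Om(F+v)$ is less than $s$ on the bottom side of $Q$ and greater than $s$ on the top side. A closed subset of a rectangle that separates top from bottom contains a continuum meeting the other two sides. Consequently $\Sigma_s\cap(F(Q)+v)$ contains a continuum $E_v$ that meets both segments $[a_0,c_0]+v$ and $[a_J,c_J]+v$.

The set $F(Q)$ is a union of $2J$ possibly degenerate triangles of diameter $\lesssim s$. Let $\Delta$ be one of them, and let $B$ be a closed ball of radius $\lesssim s$ that contains $\Delta+v$ for all $|v|<s/4$. Let $\pi$ be the orthogonal projection onto an $(n-2)$-dimensional subspace, chosen so that $\pi$ has a constant value $w_\Delta$ on $\Delta$. Then
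\[
\Ha^1(\Sigma_s\cap(\Delta+v))\le f(w_\Delta+\pi v),\qquad\text{where }f(w):=\Ha^1(\Sigma_s\cap B\cap\pi^{-1}(w)).
\]
Eilenberg's inequality~\cite[Theorem~7.7]{Mat} says that $\int f\,d\Ha^{n-2}\le C(n)\Ha^{n-1}(\Sigma_s\cap B)$; for $n=2$ this is trivial. By Lemma~\ref{lem:level-sets}, the mean of $f(w_\Delta+\pi v)$ over $|v|<s/4$ is therefore $\lesssim s^{2-n}s^{n-1}=s$. Summing over the triangles, we find $v$ with $\Ha^1(E_v)\lesssim Js\lesssim L$.

Any two points of a continuum of finite $\Ha^1$-measure are joined within it by an arc whose length is at most that measure, see~\cite[Chapter~3]{Fal}. We let $\eta$ be such an arc in $E_v$ from a point $x'\in[a_0,c_0]+v$ to a point $y'\in[a_J,c_J]+v$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:main} and~\ref{thm:euclid}]
We verify the hypothesis of Lemma~\ref{lem:criterion} with $K_0\lesssim1$. Let $x,y\in\Om$ be distinct and put
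\[
D=d_\pip(x,y)+u(x)+u(y).
\]
If $D\ge\Phi(\infty)$, the curve $\Gamma_{x,y}$ of Lemma~\ref{lem:standard} has the required properties. Otherwise let $t$ satisfy $\Phi(t)=D$, and let $\sigma$ be a curve from $x$ to $y$ with $u(x)+\ell_\pip(\sigma)\le D$. By~\eqref{eq:u-lip} we have $d_\Om\le t$ on $\sigma$, and therefore $m(2t)\,\ell_d(\sigma)\le D$. Condition (B$_\lambda$), applied at $2t$, gives $s\ge2t$ with
\[
D\le\Phi(s)\lesssim D\qquad\text{and}\qquad\pip_\lambda(s)\lesssim m(2t).
\]

If $d(x,y)<16C_U^2s$, then $\ell_\pip(\Gamma_{x,y})\lesssim\Phi(s)\lesssim D$ by~\eqref{eq:std-length}, and we use $\Gamma_{x,y}$ again.

If not, take $\eta$, $x'$ and $y'$ from Lemma~\ref{lem:lift}. Let $\gamma$ be the concatenation of $\Gamma_{x,x'}$, $\eta$, and the reverse of $\Gamma_{y,y'}$. By~\eqref{eq:std-length},
\[
\ell_\pip(\gamma)\lesssim\Phi(s)+\pip_\lambda(s)\,\ell_d(\eta)\lesssim D+m(2t)\,\ell_d(\sigma)\lesssim D,
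\]
which is~\eqref{eq:weak-length}. It follows that~\eqref{eq:weak-cone} holds at each point $z$ with $D\lesssim u(z)$, and in particular on $\eta$. Let $z\in\Gamma_{x,x'}$. By~\eqref{eq:std-cone}, either $\ell_\pip(\gamma[x,z])\lesssim u(z)$, as desired, or $\ell_\pip(\gamma[z,x'])\lesssim u(z)$. In the latter case $D\le u(x')\lesssim u(z)$ by~\eqref{eq:u-lip}, and we are done as well. The points of $\Gamma_{y,y'}$ are handled in the same way.
\end{proof}

\begin{remark}\label{rem:sharp}
The constant in Theorem~\ref{thm:monotone} cannot in general be smaller than $C_U$. Let $\Om$ be a convex planar sector and let $\pip=1$ on $(0,1]$. Near the vertex we have $d_\pip=d$ and $\dOmp=d_\Om$. If $\Om_\pip$ is $K$-uniform, then points close enough to the vertex are joined by curves that are $K$-uniform for $d$, and by dilation $\Om$ is $K$-uniform. The best uniformity constant of $\Om$ tends to infinity as the angle tends to zero.
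\end{remark}

\section{Necessity of the conditions}

We now drop the standing assumptions and let $\pip$ be an arbitrary weight. The first lemma lets us work with curves in $\Om$, whatever the completion may look like.

\begin{lemma}\label{lem:reduce}
Suppose that $\Om$ and $\Om_\pip$ are uniform domains. Then there is $K\ge1$ such that any two distinct points $p,q\in\Om$ are joined by a rectifiable curve $\beta$ in $\Om$ with $\ell_\pip(\beta)\le Kd_\pip(p,q)$ and, for all $z\in\beta$,
\[
\min\{d_\pip(p,z),d_\pip(q,z)\}\le K\dOmp(z),\qquad\min\{u(p),u(q)\}\le K\dOmp(z).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a $K'$-uniform curve from $p$ to $q$ in $\Om_\pip$, and let $\eps>0$. Take a fine partition of $\gamma$, move the partition points other than $p,q$ slightly so that they lie in $\Om$, and join consecutive points by curves that nearly minimize $\ell_\pip$. This gives a curve $\beta$ in $\Om$ that lies in the $\eps$-neighborhood of $\gamma$ and satisfies $\ell_\pip(\beta)\le K'd_\pip(p,q)+\eps$. Since $\dOmp$ has a positive minimum on $\gamma$, for small $\eps$ the length bound and the first displayed inequality hold with constant $2K'$. The second then holds with constant $2K'+1$, by~\eqref{eq:u-lip} and $u\le\dOmp$.
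\end{proof}

\begin{lemma}\label{lem:nec-euclid}
Let $n\ge2$. If $\Om_\pip$ is uniform for every unbounded open uniform domain $\Om\subset\R^n$, then {\rm(A$'$)} and {\rm(B$_1$)} hold.
\end{lemma}

\begin{proof}
For open $\Om\subset\R^n$, the segment to a nearest boundary point shows that $\dOmp=u$ on $\Om$.

Let $\rho:(0,\infty)\to(0,\infty)$ interpolate linearly between the values $\rho(4^k)=4^k$ and $\rho(2\cdot4^k)=4^k/24$, $k\in\Z$, and let
\[
\Om=\{(x',x_n)\in\R^{n-1}\times(0,\infty)\,:\,|x'|<\rho(x_n)\}.
\]
The function $\rho$ is $2$-Lipschitz, and $w(t)=\rho(t)/t$ satisfies $1/48\le w\le1$ and $|w'(t)|\le3/t$. So both maps $(x',x_n)\mapsto(w(x_n)^{\pm1}x',x_n)$ are Lipschitz on the cone $\{|x'|<x_n\}$, which contains $\Om$. Thus $\Om$ is bi-Lipschitz equivalent to this cone, hence to a half-space, and so it is uniform.

The points $p_k=(0,4^k)$ satisfy $d_\Om(p_k)\ge4^k/3$, while each curve from $p_k$ to $p_{k+1}$ has a point at which $d_\Om\le4^k/24$. Lemma~\ref{lem:reduce} gives $\Phi(4^k/3)\le K\Phi(4^k/24)$. Hence $\Phi(2t)\le K\Phi(t)$ for $4^k/24\le t\le4^k/6$ and all $k\in\Z$, which is (A$'$).

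Next let $\Om$ be the upper half-space, with its constant $K$ from Lemma~\ref{lem:reduce}. Suppose first that $4K^2\Phi(t)<\Phi(\infty)$, and define $T$ by $\Phi(T)=K\Phi(t)$. Given $0<\tau\le t$, take points $p,q$ at height $T$ with $|p-q|=\Phi(t)/\pip(\tau)$. Going down to height $\tau$, across, and up again shows that $d_\pip(p,q)\le3K\Phi(t)$. The curve $\beta$ of Lemma~\ref{lem:reduce} then has $\ell_\pip(\beta)\le3K^2\Phi(t)$, and $\Phi(t)\le u\le4K^2\Phi(t)$ on $\beta$. Since $\ell_d(\beta)\ge|p-q|$, the height $s$ of some point of $\beta$ satisfies
\[
t\le s\le\Phi^{-1}(4K^2\Phi(t))\qquad\text{and}\qquad\pip(s)\le3K^2\pip(\tau).
\]
As $1/\pip$ is bounded on this range of $s$, it follows that $m(t)>0$. This holds for all small $t$, and hence for all $t>0$. Choosing $\tau$ with $\pip(\tau)\le2m(t)$, we obtain (B$_1$) at $t$ with constant $6K^2$.

If instead $4K^2\Phi(t)\ge\Phi(\infty)$, then $\pip$ is integrable, so some $s\ge t$ has $\pip(s)\le m(t)$. This $s$ satisfies (B$_1$) with the same constant.
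\end{proof}

The stronger conditions of Theorem~\ref{thm:main} are detected by planar graphs in which horizontal motion is possible only at prescribed heights. We write $h(p)$ for the second coordinate of $p\in\R^2$.

\begin{definition}\label{def:wall}
Let $\lambda\ge2$ be an even integer and $r\in\{0,1,2,3\}$. For $k\in\Z$ put $b_k=\lambda^{4k+r}$, and choose $h_k\in[b_k,\lambda b_k]$ with $\pip(h_k)\ge\pip_\lambda(b_k)/2$. A \emph{wall} is the union $X\subset\R^2$, equipped with the Euclidean metric, of the following \emph{pieces}:
\begin{itemize}
\item the \emph{lines} $H_k=\R\times\{h_k\}$, $k\in\Z$;
\item for each $k$, the \emph{rungs of generation $k$}, namely $\{\xi\}\times[h_k,h_{k+1}]$ with $\xi$ an odd multiple of $b_k$;
\item the \emph{axis} $\{0\}\times(0,\infty)$;
\item a possibly empty family of \emph{shortcuts} $I_j\times\{\tau_j\}$. Here the $I_j\subset(0,\infty)$ are pairwise disjoint non-degenerate compact intervals, and for each $j$ there is $k$ such that $\lambda^2b_k\le\tau_j\le\lambda^3b_k$ and the end points of $I_j$ are odd multiples of $b_k$.
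\end{itemize}
\end{definition}

In the last item we have $2h_k\le\tau_j\le h_{k+1}/2$, and the shortcut ends on rungs. The pieces form a locally finite family in the open upper half-plane. So $X$ is locally compact and unbounded, $\partial X=\R\times\{0\}$, and $d_X=h$.

From each $p\in X$ there is an \emph{ascending path}: move up whenever this is possible, and otherwise move horizontally to a nearest rung that leads up. A horizontal move at a height in $[h_k,h_{k+1})$ has length at most $b_k$, and there is at most one such move for each $k$. Hence the path has length at most $3h(z)$ up to any of its points $z$. \emph{Descending paths} are defined in the same way. On either kind of path, a horizontal move at height $t$ has length at most $t$, and the heights of different horizontal moves differ by a factor of at least $2$.

\begin{lemma}\label{lem:wall}
Every wall is a uniform domain.
\end{lemma}

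\begin{proof}
Let $p,q\in X$ with $h_k\le h(p)<h_{k+1}$. Suppose that $p$ and $q$ lie on disjoint pieces. Then either $h(p)$ and $h(q)$ differ by a factor of at least $2$, or the projections of the two pieces to $\R\times\{0\}$ are disjoint, possibly degenerate, intervals with end points in $b_{k-1}\Z$. In both cases $|p-q|\ge\lambda^{-9}h(p)$.

So if $|p-q|<\lambda^{-9}h(p)$, then $p$ and $q$ lie on one piece or on two pieces that meet, necessarily at a right angle. They are then joined by a path of length at most $2|p-q|$ on which $h\ge h(p)/2$, and this path is $2$-uniform.

If $|p-q|\ge\lambda^{-9}h(p)$, let $l$ be the least integer with $h_l\ge h(p)+|p-q|$, so that $h_l\le C(\lambda)|p-q|$. Follow the ascending paths from $p$ and $q$ until they reach $H_l$, and join their ends by a segment of $H_l$, which has length at most $7h_l$. The resulting curve is uniform with a constant depending only on $\lambda$.
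\end{proof}

\begin{lemma}\label{lem:nec-A}
Suppose that {\rm(A$'$)} and {\rm(B$_1$)} hold and that $X_\pip$ is uniform for every wall $X$. Then {\rm(A)} holds.
\end{lemma}

\begin{proof}
Let $X$ be a wall with $\lambda=2$ and no shortcuts, and let $K$ be its constant from Lemma~\ref{lem:reduce}. Fix integers $i<l$ and put
\[
W=\sum_{i<k<l}b_{k-1}\,\pip(h_k),\qquad D=2K\Phi(h_l).
\]
A curve that crosses $H_k$ without meeting the axis must run along $H_k$ between a rung of generation $k-1$ and a rung of generation $k$. These stand at an odd and an even multiple of $b_{k-1}$, respectively. Hence each curve from $H_i$ to $H_l$ that avoids the axis has $\ell_\pip\ge W$.

We claim that $W\le2KD$. We may assume that $W>D$. For $\xi\ge0$, let $g(\xi)$ be the $d_\pip$-distance from $(\xi,h_i)$ to the axis. Then $g$ is continuous and $g(0)=0$. A curve from $(\xi,h_i)$ to the axis either reaches $H_l$ before the axis or stays at heights at most $h_l$ until it meets the axis. So $g(\xi)\ge\min\{W,m(h_l)\xi\}$, and there is $\xi>0$ with $g(\xi)=D$.

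Let $p=(\xi,h_i)$ and $q=(-\xi,h_i)$. By symmetry, $d_\pip(p,q)\le2D$. Let $\beta$ be the curve of Lemma~\ref{lem:reduce}, and let $z$ be its first point on the axis. Going down the axis shows that $d_{X_\pip}(z)\le\Phi(h(z))$, and so
\[
2K\Phi(h_l)=D\le\min\{d_\pip(p,z),d_\pip(q,z)\}\le K\Phi(h(z)).
\]
Thus $h(z)>h_l$, and $\beta$ reaches $H_l$ before it meets the axis. Therefore $W\le\ell_\pip(\beta)\le2KD$, as claimed.

Given $t>0$, take the least $l$ with $b_l>t$, so that $h_l\le32t$, and let $i\to-\infty$. Since $b_{k-1}\pip(h_k)\ge b_k\pip_2(b_k)/32$, the claim and (A$'$) give $\sum_{b_k\le t}b_k\pip_2(b_k)\le C\Phi(t)$, with $C$ independent of $t$. Adding these inequalities for the four values of $r$, we get
\[
\sum_{j\in\Z,\ 2^j\le t}2^j\pip_2(2^j)\le C\,\Phi(t).
\]
As $\pip_2(s)\le\pip_2(2^j)+\pip_2(2^{j+1})$ for $2^j\le s\le2^{j+1}$, condition (A) follows by another use of (A$'$).
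\end{proof}

\begin{lemma}\label{lem:nec-B}
Suppose that {\rm(A)} and {\rm(B$_1$)} hold and that $X_\pip$ is uniform for every wall $X$. Then {\rm(B$_\lambda$)} holds for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
Suppose that (B$_\lambda$) fails. Increasing $\lambda$, we may assume that it is an even integer. For each positive integer $j$ there is then $t_j>0$ such that
\begin{equation}\label{eq:failure}
\pip_\lambda(s)>j\,m(t_j)\qquad\text{whenever }s\ge t_j\text{ and }\Phi(s)\le j^2\Phi(t_j).
\end{equation}
Below, $C$ denotes constants that do not depend on $j$.

If $\Phi(\infty)<\infty$, then $\pip_\lambda(s)\to0$ as $s\to\infty$ by~\eqref{eq:pointwise}. Since $m(t_j)>0$, it follows that $j^2\Phi(t_j)<\Phi(\infty)$ in all cases. So we can choose $T_j$, $L_j$ and $\tau_j\le t_j$ with
\[
\Phi(T_j)=j\,\Phi(t_j),\qquad L_j=\frac{\Phi(T_j)}{m(t_j)},\qquad\pip(\tau_j)\le2m(t_j).
\]
By~\eqref{eq:pointwise} and~\eqref{eq:failure}, we have $T_j\le C\Phi(T_j)/\pip_\lambda(T_j)\le CL_j/j$.

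For some $r\in\{0,1,2,3\}$, infinitely many of the $\tau_j$ lie in $\bigcup_k[\lambda^2b_k,\lambda^3b_k]$. We keep only these $j$, and among them only those for which $12T_j\le L_j$. As $\tau_j\le T_j$, we can choose intervals $I_j$ as in Definition~\ref{def:wall} with lengths between $L_j$ and $2L_j$. Let $X$ be the wall with the shortcuts $I_j\times\{\tau_j\}$.

By the first inequality in~\eqref{eq:pointwise}, the part of an ascending or descending path at heights at most $T$ satisfies
\begin{equation}\label{eq:climb}
\ell_\pip\le\Phi(T)+2\int_0^T\pip_2\le(1+2A)\,\Phi(T).
\end{equation}
In particular, $d_{X_\pip}\le(1+2A)u$ on $X$.

Follow the ascending paths from the two ends of the $j$-th shortcut until they reach height $T_j$, at points $p$ and $q$. By~\eqref{eq:climb},
\[
d_\pip(p,q)\le2(1+2A)\Phi(T_j)+2L_j\pip(\tau_j)\le C\,\Phi(T_j).
\]
Each of the two paths has length at most $3T_j\le L_j/4$. So some interval $I\subset I_j$ of length $L_j/2$ lies between the first coordinates of $p$ and $q$.

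The curve $\beta$ that Lemma~\ref{lem:reduce} provides for $p$ and $q$ satisfies
\begin{equation}\label{eq:beta}
\ell_\pip(\beta)\le C\,\Phi(T_j),\qquad C^{-1}\Phi(T_j)\le u\le C\,\Phi(T_j)\quad\text{on }\beta.
\end{equation}
For large $j$, this and (A$'$) give $\Phi(\lambda t_j)<u\le j^2\Phi(t_j)$ on $\beta$. Hence $\beta$ misses the $j$-th shortcut. Moreover, each line $H_k$ that $\beta$ meets has $b_k\ge h_k/\lambda>t_j$ and $\Phi(b_k)\le j^2\Phi(t_j)$, and so $\pip(h_k)\ge j\,m(t_j)/2$ by~\eqref{eq:failure}.

The projection of $\beta$ to the first coordinate covers $I$. No other shortcut lies above $I$, and $\beta$ meets only finitely many vertical pieces. So the part of $\beta$ on the lines has length at least $L_j/2$, and
\[
\ell_\pip(\beta)\ge\frac{j\,m(t_j)}2\cdot\frac{L_j}2=\frac j4\,\Phi(T_j).
\]
For large $j$ this contradicts~\eqref{eq:beta}.
\end{proof}

We can now finish the proofs of the results stated in the introduction.

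\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:euclid}]
Sufficiency, with the stated dependence of the constants, was shown in Section~\ref{sec:suff}. Necessity in Theorem~\ref{thm:euclid} is Lemma~\ref{lem:nec-euclid}. Suppose now that $\Om_\pip$ is uniform for every unbounded, locally compact uniform domain $\Om\subset\R^2$. Lemma~\ref{lem:nec-euclid} with $n=2$ gives (A$'$) and (B$_1$). By Lemma~\ref{lem:wall}, $X_\pip$ is uniform for every wall $X$. Lemma~\ref{lem:nec-A} then gives (A), and Lemma~\ref{lem:nec-B} gives (B$_\lambda$) for all $\lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normalized}]
Here $\Phi(t)$ is comparable to $\min\{t,1\}$, so (A$'$) holds, and $m(t)>0$ for all $t$. Condition (B$_\lambda$) holds whenever $\liminf_{s\to\infty}\pip_\lambda(s)=0$: take $s=t$ if $t\le1/\lambda$, and otherwise take any $s\ge t$ with $\pip_\lambda(s)\le m(t)$. Thus (B$_1$) follows from the integrability of $\pip$, and Theorem~\ref{thm:euclid} gives the first claim.

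By~\eqref{eq:pointwise}, the same observation shows that (A) implies (B$_\lambda$) for all $\lambda$. Condition (A) is in turn equivalent to $\int_0^\infty\pip_2<\infty$. This is equivalent to~\eqref{eq:series}, because for $2^j\le s\le2^{j+1}$ we have
\[
\pip_2(s)\le\pip_2(2^j)+\pip_2(2^{j+1})\qquad\text{and}\qquad\pip_2(2^j)\le\pip_2(s/2)+\pip_2(s).
\]
The second claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
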